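# Extrapolation in weighted variable Lebesgue spaces without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the off-diagonal extrapolation theorem of Kokilashvili and Samko for weighted variable Lebesgue spaces on metric measure spaces. We solve one equation, $u=\varphi+\psi+Tu$, by monotone iteration in $L^1$. The theorem follows because each of the three summands is at most $u$. The proof uses only the definitions and the monotone and dominated convergence theorems. It needs no duality, no Hölder or Young inequality, no triangle inequality, and no sublinearity of the maximal operator.

## 1. The theorem

Let $(X,d,\mu)$ be a (quasi)metric measure space whose balls have finite positive measure, and let $\Omega\subset X$ be open. No doubling condition is assumed. Functions are nonnegative and measurable on $\Omega$. Unmarked integrals are over $\Omega$ with respect to $\mu$, and pointwise relations hold almost everywhere. The maximal function is

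$$Mv(x)=\sup_{t>0}\frac1{\mu(B(x,t))}\int_{B(x,t)\cap\Omega}v\,d\mu ,$$

and, as in [KS], it is understood to be measurable. An $A_1$ weight with constant $K$ is a locally integrable function $w>0$ with $Mw\le Kw$. For a positive exponent function $s$, let $s_-$ and $s_+$ be its essential infimum and supremum, and put

$$\|h\|_s=\inf\Big\{\lambda>0:\int (h/\lambda)^{s}\le1\Big\}.$$

Fix a weight $0<\varrho<\infty$. The norm of $h$ in $L^{s(\cdot)}_\varrho$ is $\|\varrho h\|_s$.

Let the numbers $p_0,q_0$ and the exponent $p=p(\cdot)$ satisfy

$$0<p_0\le q_0<\infty,\qquad p_0<p_-\le p_+<\infty,\qquad \frac1{p_0}-\frac1{p_+}<\frac1{q_0}.$$

Define $q=q(\cdot)$ by $1/q=1/p-(1/p_0-1/q_0)$, and let $r=(q/q_0)'$ be the conjugate exponent of $q/q_0$. Thus

$$\frac1r=1-\frac{q_0}{q},\qquad \frac{p_0}{q_0}\cdot\frac1r=1-\frac{p_0}{p}. \tag{1}$$

The assumptions imply that $p,q,r$ are bounded and that $r>1$.

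**Theorem** (Kokilashvili–Samko [KS, Theorem 3.2]). *Suppose that for some $N\ge1$ and all $v$,*

$$\|\varrho^{-q_0}Mv\|_r\le N\,\|\varrho^{-q_0}v\|_r. \tag{M}$$

*Let $\mathcal F$ be a family of pairs $(f,g)$. Suppose that for every $K\ge1$ there is $c(K)\in(0,\infty)$ such that*

$$\Big(\int f^{q_0}w\Big)^{1/q_0}\le c(K)\Big(\int g^{p_0}w^{p_0/q_0}\Big)^{1/p_0} \tag{H}$$

*for all $A_1$ weights $w$ with constant $K$ and all $(f,g)\in\mathcal F$ for which the left side is finite. Then*

$$\|\varrho f\|_q\le 3^{1/p_0}\,c(3N)\,\|\varrho g\|_p \tag{C}$$

*for all $(f,g)\in\mathcal F$ for which the left side is finite.*

*If (H) holds without the finiteness proviso, then so does (C).*

Condition (M) is the condition $\varrho^{-q_0}\in\mathfrak A_{(\widetilde q)'}(\Omega)$ of [KS]. The assumption $p_->1$ made there is not needed. The statement in [KS] has $f\in L^{p(\cdot)}_\varrho$ where its proof uses $f\in L^{q(\cdot)}_\varrho$. Section 4 deals with this misprint.

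## 2. Previous proofs and what is new

Extrapolation is due to Rubio de Francia [R], and its off-diagonal form to Harboure, Macías and Segovia [HMS]. Cruz-Uribe, Fiorenza, Martell and Pérez [CFMP] proved the theorem above in the Euclidean case with $\varrho=1$. Kokilashvili and Samko adapted their argument to the present setting. Later extensions include [CMP, CW, CMM, N].

The simplest previous proof known to us is still that of [CFMP]. A compact version is in [GK, §2]. It has four steps.

1. Rescale to the Banach space $L^{q(\cdot)/q_0}$, and use its norm conjugate formula to test $f^{q_0}$ against a dual function $h$.
2. Majorize $h$ by the Rubio de Francia series $\sum_k(2N)^{-k}M^kh$. This uses the countable triangle inequality in $L^{r(\cdot)}$ and the sublinearity of $M$.
3. Apply the variable exponent Hölder inequality to show that the left side of (H) is finite.
4. Apply Hölder's inequality with a second pair of exponents to the right side of (H), and rescale the resulting $L^{(p(\cdot)/p_0)'}$ norm to an $L^{r(\cdot)}$ norm.

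That argument is short once the basic theory of variable Lebesgue spaces is available.

What is new here is a proof that needs none of that theory. We build the weight from $f$ and $g$ together, through one integrable function that dominates both of their normalized modular integrands. Step 1 then disappears, and Steps 3 and 4 reduce to the monotonicity of powers. An iteration remains in place of Step 2, but its convergence follows from the additivity of the integral.

The ingredients have precedents. Producing an $A_1$ weight by iterating $M$ is Rubio de Francia's idea; see also [CJR]. Gonçalves, Oikari and Roberts [GOR] recently used an increasing nonlinear recursion, bounded in $L^1$, to construct an integrable function whose weighted variable powers are $A_1$ weights. Their purpose was to characterize the boundedness of $M$. Our recursion is of the same kind. Applying the Rubio de Francia series to a normalized sum of $f$ and $g$ is part of the proof of $A_p$ extrapolation in [CMP], where it is combined with duality. An explicit test function built from $f$ is used in modular extrapolation [CGMP], where it is combined with Young's inequality. Our contribution is the choice of source term in equation (4) below, and the observation that this equation alone proves the theorem.

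## 3. The proof

We first record a consequence of the definition of the norm. If $s$ is bounded, $\|h\|_s<\infty$ and $\lambda>0$, then

$$\int(h/\lambda)^s\le1\quad\text{for }\lambda\ge\|h\|_s,\qquad\text{with equality if }\lambda=\|h\|_s. \tag{2}$$

Indeed, the integral is at most $1$ for $\lambda>\|h\|_s$ and exceeds $1$ for $\lambda<\|h\|_s$. Since $s$ is bounded, it is finite for every $\lambda>0$, and it is continuous in $\lambda$ by dominated convergence.

Now let $(f,g)\in\mathcal F$ with $a=\|\varrho f\|_q<\infty$. We may assume that $a>0$ and $\|\varrho g\|_p<\infty$. Fix $b>\|\varrho g\|_p$ and put

$$\varphi=\Big(\frac{\varrho f}{a}\Big)^{q},\qquad \psi=\Big(\frac{\varrho g}{b}\Big)^{p},\qquad Tu=\bigg(\frac{M(\varrho^{q_0}u^{1/r})}{3N\varrho^{q_0}}\bigg)^{r}.$$

Then

$$\int\varphi=1,\qquad\int\psi\le1,\qquad \int Tu\le1\ \text{ whenever }\int u\le3. \tag{3}$$

The first two assertions are (2). For the third, $r\ge1$ gives $\int(u^{1/r}/3)^r\le\frac13\int u\le1$, so $\|u^{1/r}\|_r\le3$. Then (M) gives $\|(Tu)^{1/r}\|_r\le1$, and (2) gives $\int Tu\le1$.

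**Step 1: solve one equation.** Set $u_0=0$ and $u_{n+1}=\varphi+\psi+Tu_n$. Since $T$ preserves order, the sequence $(u_n)$ increases. By (3) and induction, $\int u_n\le3$. The operator $M$, and hence $T$, commutes with increasing limits, by monotone convergence and an interchange of two suprema. So $u=\lim u_n$ satisfies

$$u=\varphi+\psi+Tu,\qquad\int u\le3. \tag{4}$$

**Step 2: compare each summand with the sum.** Put $w=\varrho^{q_0}u^{1/r}$. In view of (1), the inequalities $Tu\le u$, $\varphi\le u$ and $\psi\le u$ give, respectively,

$$Mw\le3Nw, \tag{5}$$

$$\varphi\le (f/a)^{q_0}\,w=\varphi^{q_0/q}\,u^{1-q_0/q}\le u, \tag{6}$$

$$(g/b)^{p_0}\,w^{p_0/q_0}=\psi^{p_0/p}\,u^{1-p_0/p}\le u. \tag{7}$$

Since $1\le\int u\le3$, the function $w$ is finite almost everywhere and is not a null function. Hence $0<Mw\le3Nw<\infty$, so $w$ is positive and locally integrable. It is therefore an $A_1$ weight with constant $3N$.

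By (6), $\int f^{q_0}w\le3a^{q_0}<\infty$, so (H) applies. Integrating (6) and (7), we obtain

$$a\le\Big(\int f^{q_0}w\Big)^{1/q_0}\le c(3N)\Big(\int g^{p_0}w^{p_0/q_0}\Big)^{1/p_0}\le 3^{1/p_0}c(3N)\,b .$$

Letting $b\downarrow\|\varrho g\|_p$ proves (C). $\qquad\blacksquare$

## 4. The finiteness proviso

**Proof of the last sentence of the theorem.** Suppose that (H) holds without the proviso, and let $(f,g)\in\mathcal F$ with $\|\varrho g\|_p<\infty$. Fix $x_0\in X$ and put

$$f_n=\min(f,n/\varrho)\,\mathbf 1_{B(x_0,n)\cap\Omega}.$$

The function $\varrho f_n$ is bounded and vanishes outside a set of finite measure, so $\|\varrho f_n\|_q<\infty$. The pairs $(f_n,g)$ satisfy (H) because $f_n\le f$. By Section 3, $\int(\varrho f_n/\lambda)^q\le1$ for every $\lambda>3^{1/p_0}c(3N)\|\varrho g\|_p$. Since $f_n\uparrow f$, monotone convergence gives the same inequality for $f$. This is (C). $\qquad\blacksquare$

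**The misprint in [KS].** If $p_0=q_0$, the conditions $f\in L^{p(\cdot)}_\varrho$ and $f\in L^{q(\cdot)}_\varrho$ coincide. If (H) holds without the proviso, neither condition is needed. In both cases the theorem gives the printed statement word for word.

In the remaining case the condition must be read as $f\in L^{q(\cdot)}_\varrho$, as it is in the proof in [KS]. To see this, take $\Omega=X=\mathbb R$ with Lebesgue measure, $\varrho=1$, $p_0=3/2$, $q_0=3$ and $p=2$. Then $q=6$ and $r=2$, so (M) is the classical maximal theorem in $L^2(\mathbb R)$. Let $\mathcal F$ consist of the single pair

$$f(x)=x^{-1/3}\mathbf 1_{(0,1)}(x),\qquad g=0.$$

An $A_1$ weight with constant $K$ satisfies $Kw\ge Mw\ge\frac12\int_0^1w>0$ on $(0,1)$. Hence $\int f^3w=\infty$ for every such weight, and (H) with the proviso holds vacuously. Yet $f\in L^2$, and $\|f\|_6\le C\|g\|_2$ fails for every $C$.
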